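\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\dnm}{\Diamond(\mathrm{non}(\mathcal{M}))}
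\newcommand{\seq}[2]{\langle#1\colon #2\rangle}

\begin{document}

\title[Minimal generation and the Nikodym property]{Minimal generation and the Nikodym property: the~Continuum Hypothesis and independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sobota and Zdomskyy used $\Diamond$ to construct a minimally generated Boolean algebra with the Nikodym property, and asked whether the Continuum Hypothesis or Martin's axiom suffices. We show that the Continuum Hypothesis does, and that the algebra can even have the web Nikodym property. Such an algebra also exists after adding uncountably many Cohen reals. In contrast, under the Proper Forcing Axiom, and in a ccc extension satisfying $\mathfrak{p}=\frakc=\w_2$, no infinite minimally generated algebra has the Nikodym property. The existence of such algebras is therefore independent of ZFC.
\end{abstract}

\subjclass[2020]{Primary: 06E15, 28A33, 03E35. Secondary: 03E50, 03E17.}
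\keywords{minimally generated Boolean algebras, Nikodym property, web Nikodym property, Efimov problem, Continuum Hypothesis}

\maketitle

\section{Introduction}

An \textit{Efimov space} is an infinite compact space containing neither a non-trivial convergent sequence nor a copy of $\beta\w$. Several consistent examples are Stone spaces of \textit{minimally generated} Boolean algebras, that is, of algebras built by splitting one ultrafilter at a time. These Stone spaces never contain $\beta\w$ \cite{Kop89,PBN07}, so only convergent sequences have to be destroyed. Fedorchuk \cite{Fed76} did this under $\Diamond$, Dow and Pichardo-Mendoza \cite{DPM09} under the Continuum Hypothesis (CH), and Dow and Shelah \cite{DS13} under $\mathfrak{b}=\frakc$, hence under Martin's axiom.

The Nikodym property is a measure-theoretic strengthening of the absence of convergent sequences. We recall it along with its variants due to Valdivia \cite{Val79} and L\'opez-Pellicer \cite{LP97}.

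\begin{definition}
A subset $\sS$ of a Boolean algebra $\aA$ is a \textit{Nikodym set} if every sequence $\seq{\mu_k}{k\in\w}$ of measures on $\aA$ with $\sup_k|\mu_k(a)|<\infty$ for all $a\in\sS$ satisfies $\sup_k\|\mu_k\|<\infty$. The algebra $\aA$ has
\begin{itemize}
\item \textit{the Nikodym property} if $\aA$ is a Nikodym set;
\item \textit{the strong Nikodym property} if every increasing sequence of sets with union $\aA$ has a term which is a Nikodym set;
\item \textit{the web Nikodym property} if, whenever $\sS_\emptyset=\aA$ and each $\sS_\sigma$ ($\sigma\in\w^{<\w}$) is the increasing union of the sets $\sS_{\sigma^\frown n}$ ($n\in\w$), there is $f\in\w^\w$ such that all $\sS_{f\restriction n}$ are Nikodym sets.
\end{itemize}
\end{definition}

Each of these properties implies the preceding one. Sobota and Zdomskyy \cite[Theorem 3.1]{SZ} proved that $\Diamond$ yields an infinite minimally generated algebra with the Nikodym property. They asked whether CH or Martin's axiom can replace $\Diamond$ \cite[Question 6.1]{SZ}, and whether their algebra has the strong Nikodym property. We know of no later weakening of their hypothesis. Our first result weakens it in two directions and strengthens the conclusion.

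\medskip
\noindent\textbf{Theorem A.} \textit{Assume CH or $\dnm$. Then there is an infinite minimally generated Boolean algebra with the web Nikodym property.}
\medskip

Here $\dnm$ is a parametrized diamond of Moore, Hru\v{s}\'ak and D\v{z}amonja \cite{MHD04}. It follows from $\Diamond$ and is compatible with an arbitrarily large continuum.

Some hypothesis is needed. Let (H) be Hu\v{s}ek's dichotomy: every infinite compact space contains a non-trivial convergent sequence of length $\w$ or $\w_1$.

\medskip
\noindent\textbf{Theorem B.} \textit{Assume $\frakh>\w_1$ and \textup{(H)}. Then no infinite minimally generated Boolean algebra has the Nikodym property.}
\medskip

The hypotheses of Theorem B follow from the Proper Forcing Axiom (PFA), and they can also be forced without large cardinals. So the conclusion of the theorem of Sobota and Zdomskyy is independent of ZFC. Their question has a positive answer for CH and, provided PFA is consistent, a negative one for Martin's axiom. In particular, the analogy with Efimov spaces breaks down at the theorem of Dow and Shelah.

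As in \cite{SZ}, the algebra in Theorem A is obtained by adjoining suprema of antichains. As in Koszmider's $T$-algebras \cite{Kos99}, used in \cite{DPM09,DS13}, the work is distributed over a tree. The main new device is a delay. At each node we adjoin $\w_1$ elements at once, but the tree branches according to the $\eta$th of them only at level $\eta$. The elements still waiting for their turn form a point-finite family, and this preserves minimal generation. We also use concentration points of sequences of measures, which go back to Aizpuru and Sobota (see \cite{Sob19,SZu}). Our intermediate property (N) is close to the criterion in terms of non-negative measures given by Sobota and \.Zuchowski \cite{SZu} for algebras generated by ideals. The treatment of webs by well-founded trees follows \cite{LP97,KLP17}.

\section{Preliminaries}

Compact spaces are Hausdorff. A space is \textit{crowded} if it has no isolated points. We use freely that continuous images of compact scattered spaces are scattered, that an infinite compact scattered space contains a non-trivial convergent sequence, and that a non-isolated $G_\delta$ point of a compact space is the limit of such a sequence.

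Elements of an algebra $\aA$ are identified with clopen subsets of its Stone space $St(\aA)$. Measures on $\aA$ are real-valued, bounded and finitely additive, and are identified with their Radon extensions to $St(\aA)$. We write $|\mu|$ for the variation of $\mu$, and $a-b$ for $a\wedge b^c$.

\subsection{Minimally generated Boolean algebras}

An extension $\bB\sub\cC$ is \textit{minimal} if no algebra lies strictly between $\bB$ and $\cC$. We say that $\cC$ is \textit{minimally generated over} $\bB$ if it is reached from $\bB$ by a continuous well-ordered chain of minimal extensions, and \textit{minimally generated} if this holds for $\bB=\{0,1\}$. In \cite{SZ} the chain starts with $Clopen(2^\w)$, which is itself minimally generated. Our results hold under either convention.

For $\bB\sub\cC$ and $e\in\cC$, let $\bB(e)$ be the algebra generated by $\bB$ and $e$, and put
\[\partial_\bB e=\{p\in St(\bB)\colon v\wedge e\ne0\text{ and }v-e\neq0\text{ for all }v\in p\}.\]
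This closed set consists of the ultrafilters with two extensions to $\bB(e)$. For $v\in\bB$ we have $\partial_\bB(e\wedge v)=v\cap\partial_\bB e$, and this set is empty if and only if $e\wedge v\in\bB$. The extension $\bB\sub\bB(e)$ is minimal if and only if $|\partial_\bB e|\le1$ \cite{Kop89}. The next lemma is essentially due to Koppelberg \cite{Kop89}.

\begin{lemma}\label{lem:boundary}
\textup{(a)} If $\partial_\bB e$ is scattered, then $\bB(e)$ is minimally generated over $\bB$.

\textup{(b)} If $\cC$ is minimally generated over $\bB$, then $\partial_\bB e$ is scattered for every $e\in\cC$.
\end{lemma}
\begin{proof}
(a) Let $\bB\sub\bB'\subsetneq\bB(e)$. An ultrafilter on $\bB$ has at most two extensions to $\bB(e)$, so restriction embeds the non-empty set $\partial_{\bB'}e$ into $\partial_\bB e$. If $v\in\bB'$ isolates a point of $\partial_{\bB'}e$, then $\bB'(e\wedge v)$ is a proper minimal extension of $\bB'$. Iterate this, taking unions at limits.

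(b) We use induction along a chain $\langle\bB_\beta\rangle$ from $\bB$ to $\cC$. Let $e\in\bB_{\beta+1}\sm\bB_\beta$, and let $p$ be the restriction to $\bB$ of the only point of $\partial_{\bB_\beta}e$. If $v\in\bB\sm p$, then $e\wedge v\in\bB_\beta$, so $v\cap\partial_\bB e$ is scattered. Thus $\partial_\bB e\sm\{p\}$ is locally scattered, and $\partial_\bB e$ is scattered.
\end{proof}

\subsection{Systems of measures}

A \textit{system of rank $0$} on an algebra is a sequence $\seq{\mu_k}{k\in\w}$ of measures. Recursively, a sequence $\seq{\m_n}{n\in\w}$ of systems is a system, whose rank is the least ordinal above the ranks of all $\m_n$. The systems occurring in the recursive construction of $\m$ are its \textit{proper subsystems}. A system involves countably many measures and subsystems, and a countable algebra carries at most $\frakc$ systems.

Let $\varphi$ be a real function of a measure. We call $\varphi$ \textit{unbounded along} $\seq{\mu_k}{k\in\w}$ if $\sup_k|\varphi(\mu_k)|=\infty$, and \textit{unbounded along} $\seq{\m_n}{n\in\w}$ if it is unbounded along infinitely many $\m_n$. By induction on rank, for every constant $c$,
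\begin{equation}\label{eq:solid}
\text{if $|\varphi|\le c(|\psi|+|\chi|)$ and $\varphi$ is unbounded along $\m$, then so is $\psi$ or $\chi$.}
\end{equation}
An element $a$ is a \textit{witness} for $\m$ if $\mu\mapsto\mu(a)$ is unbounded along $\m$. The system $\m$ is \textit{large on} a Borel set $E$ if $\mu\mapsto|\mu|(E)$ is unbounded along $\m$. Only the case of rank $0$ is needed for the ordinary Nikodym property.

\begin{lemma}\label{lem:web}
If every system on $\aA$ which is large on $St(\aA)$ has a witness, then $\aA$ has the web Nikodym property.
\end{lemma}
\begin{proof}
Let $\seq{\sS_\sigma}{\sigma\in\w^{<\w}}$ be a counterexample. The tree $T$ of all $\sigma$ such that $\sS_\tau$ is a Nikodym set for every $\tau\sub\sigma$ is well-founded, possibly empty. For $\sigma$ minimal outside $T$, let $\m_\sigma$ be a sequence of measures, unbounded in norm and pointwise bounded on $\sS_\sigma$. For $\sigma\in T$ define recursively $\m_\sigma=\seq{\m_{\sigma^\frown n}}{n\in\w}$. Each element of $\sS_\sigma$ lies in almost all $\sS_{\sigma^\frown n}$. By induction, $\m_\sigma$ is large on $St(\aA)$ and has no witness in $\sS_\sigma$. For $\sigma=\emptyset$ this contradicts the assumption.
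\end{proof}

\subsection{Set-theoretic principles}\label{sec:principles}

The principle $\dnm$ reads as follows. Let $F$ assign codes of meager subsets of $\wp(\w)$ to elements of $2^{<\w_1}$, and let $F$ be Borel on each level $2^\gamma$. Then there are sets $S_\gamma\sub\w$ ($\gamma<\w_1$) such that, for every $f\in2^{\w_1}$, we have $S_\gamma\notin F(f\restriction\gamma)$ for stationarily many $\gamma$. This holds after adding $\w_1$ Cohen reals to any model \cite[Section 6]{MHD04}, and hence after adding any uncountable number of them.

The inequality $\frakh>\w_1$ means that any $\w_1$ dense open subfamilies of $([\w]^\w,\sub^*)$ have a common element. It follows from $\mathfrak{p}>\w_1$. We recall two situations in which (H) and $\frakh>\w_1$ hold together.

First, a compact space of uncountable tightness contains an injective convergent $\w_1$-sequence (Juh\'asz and Szentmikl\'ossy \cite{JS92}), and PFA implies that compact spaces of countable tightness are sequential (Balogh \cite{Bal89}). Hence PFA implies (H). It also implies Martin's axiom and $\mathfrak{p}=\frakc=\w_2$.

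Second, Dow and Hart \cite{DH14} proved that (H) holds in extensions of models of CH by finite support iterations of posets with property K. This covers the usual iteration of $\sigma$-centered posets which forces $\mathfrak{p}=\frakc=\w_2$.

\section{The example}

This section proves Theorem A. The set-theoretic hypothesis is used only to secure the following property of the Stone space $K$ of the algebra under construction.
\begin{itemize}
\item[(N)] If $x\in K$ and $\nu_k$ are non-negative measures on $K$ with $\sup_k\nu_k(K\sm\{x\})=\infty$, then $\sup_k\nu_k(V)=\infty$ for some clopen set $V\not\ni x$.
\end{itemize}

\subsection{The scheme of the construction}

We work inside the complete algebra $\rR$ of regular open subsets of $2^\w$, which has size $\frakc$. Infinite joins are taken in $\rR$, and elements of $\rR$ are viewed as clopen subsets of $\Omega=St(\rR)$.

A \textit{base} of a set $t\sub\Omega$ in a subalgebra $\bB$ is a sequence $1=u_0\ge u_1\ge\dots$ in $\bB$ with $t=\bigcap_ju_j$. By compactness, a closed set disjoint from $t$ is disjoint from some $u_j$. Given such a base, we call $e\in\rR$ \textit{$\bB$-local off $t$} if $e-u_j\in\bB$ for all $j$. Equivalently, $e\wedge v\in\bB$ whenever $v\in\bB$ is disjoint from $t$. This property passes to larger subalgebras. If $w_j\in\bB$ and $w_j\le u_j$ for all $j$, then $\bigvee_jw_j$ is $\bB$-local off $t$, because
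\[\Big(\bigvee_jw_j\Big)-u_J=\bigvee_{j<J}(w_j-u_J).\]

For $\gamma<\w_1$ we define increasing subalgebras $\aA_\gamma\sub\rR$ and successively finer partitions $\pP_\gamma$ of $\Omega$ into non-empty sets with bases in $\aA_\gamma$. Members of $\pP_\gamma$ are called \textit{cells of level $\gamma$}, and a cell is always considered together with its level. If $t$ is a point, or a cell of level at least $\beta$, then $t|\beta$ is the cell of level $\beta$ containing it.

Let $\aA_0=Clopen(2^\w)$, and let two points lie in the same cell of level $0$ if $\aA_0$ does not separate them. At a limit $\gamma$, take the union of the previous algebras and the coarsest common refinement of the previous partitions.

At step $\gamma$ we attach to each $t\in\pP_\gamma$ elements $a_t$ and $e^t_\eta$ ($\gamma<\eta<\w_1$) of $\rR$. The earlier elements $e^{t|\beta}_\zeta$ with $\beta<\gamma\le\zeta$ are called \textit{pending at $t$}. We require the following.
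\begin{enumerate}[(C1)]
\item $a_t$ and all $e^t_\eta$ are $\aA_\gamma$-local off $t$.
\item $t\cap e^t_\eta$ is disjoint from every pending $e^{t|\beta}_\zeta$ with $\zeta\le\eta$, and from every $e^t_\zeta$ with $\gamma<\zeta<\eta$.
\end{enumerate}
The algebra $\aA_{\gamma+1}$ is generated by $\aA_\gamma$ and all elements attached to cells of level $\gamma$. Two points lie in the same cell of level $\gamma+1$ if they lie in the same $t\in\pP_\gamma$ and are separated by none of the countably many elements
\[a_t\quad\text{and}\quad e^{t|\beta}_\gamma\quad(\beta<\gamma).\]
Finally, put $\aA=\bigcup_{\gamma<\w_1}\aA_\gamma$ and $K=St(\aA)$. Cells are countable intersections of elements of $\aA$, so we may also view them as closed $G_\delta$ subsets of $K$.

\begin{lemma}\label{lem:scheme}
For any choices satisfying \textup{(C1)} and \textup{(C2)}:
\begin{enumerate}[\upshape(a)]
\item points of $t\in\pP_\gamma$ which are separated by no element pending at $t$ are not separated by $\aA_\gamma$;
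\item in $K$ we have $\bigcap_{\gamma<\w_1}x|\gamma=\{x\}$ for every $x$;
\item $\aA$ is minimally generated over $\aA_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $z,z'\in t$ be such points. We show by induction on $\beta\le\gamma$ that $\aA_\beta$ does not separate them. Only the successor step needs an argument. Let $\beta<\gamma$ and let $e$ be attached to $s\in\pP_\beta$. If $s\ne t|\beta$, then some member $u\in\aA_\beta$ of a base of $s$ misses $t|\beta$. Since $e-u\in\aA_\beta$, the element $e$ does not separate $z$ from $z'$. If $s=t|\beta$, then either $e$ is pending at $t$, or $e$ was used to subdivide cells at a step below $\gamma$. In the latter case $e$ contains $t$ or misses it.

(b) If $z|\gamma=z'|\gamma$ for all $\gamma$, then no $e^{z|\beta}_\zeta$ separates $z$ from $z'$, since they share a cell of level $\zeta+1$. By (a), $\aA$ does not separate them.

(c) Fix $t\in\pP_\gamma$. Let $\mathcal{E}$ be the indexed family of all elements attached to $t$ or pending at $t$. We claim that each $z\in t$ belongs to only finitely many of them. By (C2) at $t|\beta$, for each $\beta\le\gamma$ there is at most one $\zeta$ with $z\in e^{t|\beta}_\zeta$. Suppose that $z\in e^{t|\beta}_\zeta\cap e^{t|\beta'}_{\zeta'}$, where $\beta<\beta'\le\gamma\le\zeta,\zeta'$. Then $e^{t|\beta}_\zeta$ is pending at $t|\beta'$, so (C2) at $t|\beta'$ gives $\zeta>\zeta'$. There is no infinite decreasing sequence of ordinals, so the claim follows.

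By (a) and its proof, points of $t$ not separated by $\mathcal{E}$ are not separated by $\aA_{\gamma+1}$. Hence the image of $t$ in $St(\aA_{\gamma+1})$ is homeomorphic to a compact subset of $2^{\mathcal{E}}$ consisting of finite sets. Such a compact set has no infinite increasing chain under inclusion. So each of its non-empty subsets has a maximal element, which is relatively isolated. The image of $t$ is therefore scattered.

Now adjoin the generators of $\aA_{\gamma+1}$ to $\aA_\gamma$ one at a time, along any well-ordering. Let $\bB$ be an intermediate algebra and $e$ the next generator, attached to $t$. By (C1), $\partial_\bB e$ lies in the image of $t$ in $St(\bB)$. This is a continuous image of the scattered compact space just described. Lemma \ref{lem:boundary}(a) applies.
\end{proof}

\subsection{The elements $a_t$}\label{sec:tasks}

A \textit{task} at step $\gamma$ is a pair $(\bB,\m)$, where $\bB$ is a countable subalgebra of $\aA_\gamma$ and $\m$ is a system on $\bB$. A cell $t\in\pP_\gamma$ is \textit{suitable} for this task if there are a base $\seq{u_j}{j\in\w}$ of $t$ in $\bB$ and elements $b_j\le u_j-u_{j+1}$ of $\bB$ such that
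\begin{enumerate}[(S1)]
\item $\lim_j|\mu|(u_j)=0$ for every measure $\mu$ occurring in $\m$;
\item $\mu\mapsto\sum_j\mu(b_j)$ is unbounded along $\m$.
\end{enumerate}
There are at most $\frakc$ tasks. By a recursion of length at most $\frakc$, assign pairwise distinct suitable cells to all tasks that have $\frakc$ suitable cells. If $t$ is assigned to a task, choose $u_j$ and $b_j$ as above and put $a_t=\bigvee_jb_j$. For all other cells put $a_t=0$. Then $a_t$ satisfies (C1).

\subsection{The elements $e^t_\eta$ under CH}

Assume CH. Fix sequences $\seq{V^\gamma_i}{i\in\w}\in\rR^\w$, $\gamma<\w_1$, so that each member of $\rR^\w$ occurs for stationarily many $\gamma$. A cell $t\in\pP_\gamma$ is \textit{active} if all $V^\gamma_i$ belong to $\aA_\gamma$ and are disjoint from $t$.

Call an algebra \textit{thin} if it carries at most $\frakc$ non-negative measures. The union of a countable chain of thin algebras is thin. By inclusion--exclusion, a measure $\mu$ on the algebra generated by $\dD$ and a family $\mathcal{F}$ is determined by the measures
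\begin{equation}\label{eq:meets}
d\mapsto\mu(d\wedge c)\qquad(d\in\dD),
\end{equation}
where $c$ ranges over finite meets of members of $\mathcal{F}$, including $c=1$. Thus adjoining countably many generators preserves thinness.

We keep thin algebras $\dD_t\sub\dD_t^+$ for every cell $t\in\pP_\gamma$. Fix a base $\seq{u_j}{j\in\w}$ of $t$ in $\aA_\gamma$. Let $\dD_t\sub\aA_\gamma$ be generated by $\bigcup_{\beta<\gamma}\dD^+_{t|\beta}$, by the $u_j$ and, if $t$ is active, by the $V^\gamma_i$. By the inductive hypothesis $\dD_t$ is thin. The algebra $\dD_t^+$ will be generated by $\dD_t$ and all $e^t_\eta$. In particular, $\dD_t$ contains all elements pending at $t$.

If $t$ is not active, put $e^t_\eta=0$ for all $\eta$. If $t$ is active, use CH to list all sequences of non-negative measures on $\dD_t$ as $\seq{\lambda^\eta_i}{i\in\w}$, $\gamma<\eta<\w_1$. We define $e^t_\eta$ by recursion on $\eta$, keeping it $\dD_t$-local off $t$. Let $f_0,f_1,\dots$ list $0$ and the countably many elements which $t\cap e^t_\eta$ must avoid by (C2). Put
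\[w_{j,i}=(V^\gamma_i\wedge u_j)-(f_0\vee\dots\vee f_j).\]
Then $w_{j,i}\in\dD_t$, since each $f_l$ is in $\dD_t$ or is $\dD_t$-local off $t$, while $V^\gamma_i$ misses $t$. If
\begin{equation}\label{eq:large}
\sup_i\lambda^\eta_i(w_{j,i})=\infty\quad\text{for every }j,
\end{equation}
choose $i_j$ with $\lambda^\eta_{i_j}(w_{j,i_j})>j$ and put $e^t_\eta=\bigvee_jw_{j,i_j}$. Otherwise put $e^t_\eta=0$.

In either case $e^t_\eta$ is $\dD_t$-local off $t$ and $e^t_\eta\le\bigvee_iV^\gamma_i$. In the first case $e^t_\eta\wedge f_l\le\bigvee_{j<l}V^\gamma_{i_j}$, and this finite join misses $t$. So (C1) and (C2) hold.

It remains to check that $\dD^+_t$ is thin. Let $\mu$ be a non-negative measure on it, and consider the measures \eqref{eq:meets}. A meet $c$ of two or more different $e^t_\eta$ misses $t$, so $c=c-u_j\in\dD_t$ for some $j$. For a single $e^t_\eta$ and $d\in\dD_t$ we have
\[\mu(d\wedge e^t_\eta)=\lim_j\mu\big((d\wedge e^t_\eta)-u_j\big)+\mu_\eta(d),\quad\text{where}\quad\mu_\eta(d)=\lim_j\mu(d\wedge e^t_\eta\wedge u_j).\]
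The first limit depends only on $\mu\restriction\dD_t$. Any finitely many of the elements $e^t_\eta\wedge u_j$ are pairwise disjoint for large $j$, so $\sum_\eta\mu_\eta(1)\le\mu(1)$. Thus $\mu$ is determined by $\mu\restriction\dD_t$, a countable set of indices $\eta$, and the corresponding measures $\mu_\eta$ on $\dD_t$. There are at most $\frakc$ possibilities.

\begin{lemma}\label{lem:NCH}
With these choices $K$ satisfies \textup{(N)}.
\end{lemma}
\begin{proof}
Suppose that $x$ and $\seq{\nu_k}{k\in\w}$ violate (N). The measures $\nu_k$ remain unbounded on $K\sm\{x\}$ after any clopen set omitting $x$ is removed. By regularity we can therefore choose pairwise disjoint clopen sets $W_i\not\ni x$ and indices $k_i$ with $\nu_{k_i}(W_i)>i$. Put $V_i=W_{2i}$, $\lambda_i=\nu_{k_{2i}}$ and $g=\bigvee_iV_i\in\rR$. We note two facts.
\begin{enumerate}[(i)]
\item If $O$ is a clopen neighborhood of $x$, then $\lambda_i(V_i\wedge O)\to\infty$, because $\sup_k\nu_k(O^c)<\infty$.
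\item If $e\in\aA$ and $e\le g$, then $x\notin e$. Indeed, $e^c$ contains every $W_{2i+1}$, so $\sup_k\nu_k(e^c)=\infty$.
\end{enumerate}

For each $\beta$ there is at most one $\zeta$ with $x\in e^{x|\beta}_\zeta$. Hence, for club many $\gamma$, the point $x$ belongs to no element pending at $x|\gamma$. By Lemma \ref{lem:scheme}(b) and compactness, for all large $\gamma$ every $V_i$ belongs to $\aA_\gamma$ and misses $x|\gamma$. Choose $\gamma$ with both properties and with $V^\gamma_i=V_i$ for all $i$. Then $t=x|\gamma$ is active.

Take $\eta$ such that $\lambda^\eta_i=\lambda_i\restriction\dD_t$ for all $i$. None of the elements $f_l$ used to define $e^t_\eta$ contains $x$. For the pending ones this is the choice of $\gamma$, and for those attached to $t$ it follows from (ii). So each $u_j-(f_0\vee\dots\vee f_j)$ is a neighborhood of $x$, and (i) gives \eqref{eq:large}. Consequently $\sup_k\nu_k(e^t_\eta)=\infty$. But $x\notin e^t_\eta$ by (ii), a contradiction.
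\end{proof}

\subsection{The elements $e^t_\eta$ under $\dnm$}

Now assume $\dnm$ instead. Let $\Lambda$ be the club of countable limit ordinals $\gamma$ with $\w+\gamma=\gamma$, and fix bijections $\pi_\gamma\colon\w\to\gamma$ for $\gamma\in\Lambda$. Given $d\colon\w\times[\gamma]^{<\w}\to\mathbb{R}$, put
\[r_{k,j}=d(k,\pi_\gamma[j])-d(k,\pi_\gamma[j+1]).\]
Partition $\w$ into consecutive non-empty finite intervals $I_0,I_1,\dots$, taking $I_n$ shortest such that $\sup_k\sum_{j\in I_n}r_{k,j}>n$. If this process halts, use the partition into singletons instead. The partition is a Borel function of $d$. Comeager many subsets of $\w$ contain infinitely many $I_n$ and miss infinitely many $I_n$, and a code of the exceptional meager set is Borel in the partition.

A function on $\w\times[\w_1]^{<\w}$ is coded by an element of $2^{\w_1}$ through a bijection of $\w_1$ with $\w\times[\w_1]^{<\w}\times\mathbb{Q}$, and this coding commutes with restriction on a club. So $\dnm$ provides sets $S_\gamma\sub\w$ with the following property. For every $d\colon\w\times[\w_1]^{<\w}\to\mathbb{R}$ there are stationarily many $\gamma\in\Lambda$ such that $S_\gamma$ contains infinitely many, and misses infinitely many, of the intervals computed from $d\restriction(\w\times[\gamma]^{<\w})$.

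For $t\in\pP_\gamma$ we put $e^t_\eta=0$ unless $\gamma\in\Lambda$ and $\eta=\gamma+1$. Then only finitely many non-zero elements are used to subdivide a cell. So $t=\bigcap_{\xi<\w+\gamma}c^t_\xi$, where
\begin{itemize}
\item $c^t_n$ is the cylinder of length $n$ in $2^\w$ containing $t$;
\item $c^t_{\w+\beta}$ is the atom containing $t$ of the finite algebra used to subdivide $t|\beta$.
\end{itemize}
These sequences extend one another along each chain of cells. For $\gamma\in\Lambda$ put
\[u_j=\bigwedge_{\xi\in\pi_\gamma[j]}c^t_\xi,\qquad e^t_{\gamma+1}=\bigvee_{j\in S_\gamma}(u_j-u_{j+1}).\]
Condition (C1) holds. So does (C2), since all elements pending at a limit level are zero.

\begin{lemma}\label{lem:Ndiamond}
With these choices $K$ satisfies \textup{(N)}.
\end{lemma}
\begin{proof}
Suppose that $x$ and $\seq{\nu_k}{k\in\w}$ violate (N). Let $\seq{c_\xi}{\xi<\w_1}$ be the union of the sequences associated with the cells of $x$, and put $d(k,F)=\nu_k(\bigwedge_{\xi\in F}c_\xi)$. By regularity and Lemma \ref{lem:scheme}(b), for all large $\gamma$ we have $\nu_k(K\sm x|\gamma)=\nu_k(K\sm\{x\})$ for every $k$. Take such a $\gamma\in\Lambda$ at which $S_\gamma$ has the above property for $d$, and put $t=x|\gamma$.

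The numbers $r_{k,j}=\nu_k(u_j-u_{j+1})$ are bounded in $k$ for each $j$, whereas $\sum_jr_{k,j}=\nu_k(K\sm t)$ is unbounded. So the process defining the intervals does not halt. It follows that the $\nu_k$ are unbounded both on $e^t_{\gamma+1}$ and on its complement. One of these sets omits $x$, a contradiction.
\end{proof}

\subsection{The web Nikodym property}

By Lemmas \ref{lem:web} and \ref{lem:scheme}--\ref{lem:Ndiamond}, the following proposition completes the proof of Theorem A.

\begin{proposition}
If $K$ satisfies \textup{(N)}, then every system on $\aA$ which is large on $K$ has a witness.
\end{proposition}
\begin{proof}
Applying (N) to the measures $k\delta_{z_k}$, we see that no sequence $\langle z_k\rangle$ in $K\sm\{x\}$ converges to $x$. Suppose that $\m$ is a counterexample of least rank. By restricting measures to clopen sets we get:
\begin{equation}\label{eq:IH}
\text{a proper subsystem of $\m$ which is large on $b\in\aA$ has a witness below $b$.}
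\end{equation}

\smallskip\noindent\textit{Step 1: concentration points.} For a system $\m'$, let $C(\m')$ be the closed set of points $x$ such that $\m'$ is large on every clopen neighborhood of $x$. By compactness and \eqref{eq:solid}, $C(\m')$ meets every clopen set on which $\m'$ is large.

We claim that if $O$ is clopen and $\m'$ is large on $O\sm\{x\}$, then $C(\m')$ meets $O\sm\{x\}$. For rank $0$, apply (N) to the variations restricted to $O$. If $\m'=\seq{\m_n}{n\in\w}$, then by induction there are $z_n\in C(\m_n)\cap O\sm\{x\}$ for infinitely many $n$. This sequence does not converge to $x$, so it has a cluster point in $O\sm\{x\}$. That point belongs to $C(\m')$.

The set $C=C(\m)$ is non-empty. Let $x\in C$ and let $O$ be a clopen neighborhood of $x$. For every measure $\mu$,
\[|\mu|(O)\le|\mu(O)|+2|\mu|(O\sm\{x\}).\]
Since $O$ is not a witness for $\m$, the system is large on $O\sm\{x\}$. By the claim, $C$ is crowded. As $K$ has no non-trivial convergent sequences, no point of $C$ is a relative $G_\delta$. So every cell which meets $C$ meets it in at least two points.

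\smallskip\noindent\textit{Step 2: a task.} Call a subalgebra $\bB\sub\aA$ \textit{closed} if the following hold for every $b\in\bB$:
\begin{itemize}
\item for each $\mu$ occurring in $\m$, the variation $|\mu|(b)$ is the same in $\bB$ as in $\aA$;
\item each proper subsystem of $\m$ which is large on $b$ has a witness in $\bB$ below $b$.
\end{itemize}
By \eqref{eq:IH}, every countable subset of $\aA$ lies in a countable closed subalgebra.

Using Step 1 and Lemma \ref{lem:scheme}(b), choose recursively ordinals $\gamma_0<\gamma_1<\dots$, countable closed algebras $\bB_0\sub\bB_1\sub\dots$ and cells $t_\sigma\in\pP_{\gamma_n}$ ($\sigma\in2^n$) meeting $C$. We require that $t_{\sigma^\frown0}$ and $t_{\sigma^\frown1}$ be different cells inside $t_\sigma$, that $\bB_n$ contain bases of all $t_\sigma$ with $\sigma\in2^n$, and that $\bB_n\sub\aA_{\gamma_{n+1}}$.

Put $\gamma=\sup_n\gamma_n$ and $\bB=\bigcup_n\bB_n$. Then $\bB$ is a countable closed subalgebra of $\aA_\gamma$. For $r\in2^\w$, the set $t_r=\bigcap_nt_{r\restriction n}$ is a cell of level $\gamma$ which meets $C$ and has a base in $\bB$. These cells are pairwise disjoint. So all but countably many of them are $|\mu|$-null for every $\mu$ occurring in $\m$. We show next that each of these null cells is suitable for the task $(\bB,\m\restriction\bB)$.

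\smallskip\noindent\textit{Step 3: suitability.} Fix such a cell and its base $\seq{u_j}{j\in\w}$ in $\bB$. Then (S1) holds, and $\m$ is large on every $u_j$. Consider the product of countable discrete spaces
\[X=\prod_j\{b\in\bB\colon b\le u_j-u_{j+1}\}.\]
For $\bar b\in X$ put $\varphi_{\bar b}(\mu)=\sum_j\mu(b_j)$. Let $G(\m')$ be the set of $\bar b$ such that $\varphi_{\bar b}$ is unbounded along $\m'$. We prove by induction on rank that $G(\m')$ is comeager whenever $\m'$ is $\m$ or a proper subsystem, and is large on every $u_j$. The Baire theorem then gives (S2).

The basic open subsets of $X$ are $[J,p]=\{\bar b\colon\bigvee_{j<J}b_j=p\}$, where $p\in\bB$ and $p\le u_J^c$. For $\bar b\in[J,p]$ we have
\begin{equation}\label{eq:tail}
|\varphi_{\bar b}(\mu)-\mu(p)|\le|\mu|(u_J).
\end{equation}
If $J'>J$ and $b\in\bB$ is below $u_J-u_{J'}$, then both $[J',p]$ and $[J',p\vee b]$ are contained in $[J,p]$.

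Let $\m'=\seq{\mu_k}{k\in\w}$ have rank $0$, and fix $N$ and $[J,p]$. Choose $k$ with $|\mu_k|(u_J)>4N$. Choose $J'>J$ with $|\mu_k|(u_{J'})<1$ and $|\mu_k|(u_J-u_{J'})>4N$. There is $b\in\bB$ below $u_J-u_{J'}$ with $|\mu_k(b)|>2N$. So $|\mu_k(q)|>N$ for some $q\in\{p,p\vee b\}$, and $|\varphi_{\bar b}(\mu_k)|>N-1$ throughout $[J',q]$. Hence $G(\m')$ is comeager.

Let $\m'=\seq{\m_n}{n\in\w}$, so that $G(\m')=\bigcap_N\bigcup_{n>N}G(\m_n)$. If infinitely many $\m_n$ are large on every $u_j$, the inductive hypothesis suffices. Otherwise fix $N$ and $[J,p]$. There are $n>N$ and $J'>J$ such that $\m_n$ is large on $u_J$ but not on $u_{J'}$. Then $\m_n$ is large on $u_J-u_{J'}$, so it has a witness $b\in\bB$ below this element. By \eqref{eq:solid}, some $q\in\{p,p\vee b\}$ is a witness for $\m_n$. By \eqref{eq:solid} and \eqref{eq:tail}, $[J',q]\sub G(\m_n)$. So each $\bigcup_{n>N}G(\m_n)$ contains a dense open set, as required.

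\smallskip\noindent\textit{Step 4: the witness.} The task $(\bB,\m\restriction\bB)$ has $\frakc$ suitable cells, so some $t\in\pP_\gamma$ was assigned to it. Let $u_j$ and $b_j$ now be the elements used to define $a_t=\bigvee_jb_j$. We have $a_t-\bigvee_{j<J}b_j\le u_J$. Since $\bB$ is closed, (S1) holds also for the variations computed in $\aA$. Therefore $\mu(a_t)=\sum_j\mu(b_j)$ for every $\mu$ occurring in $\m$. By (S2), $a_t$ is a witness for $\m$, a contradiction.
\end{proof}

\section{The obstruction}

Theorem B is a consequence of the following more precise statement. Indeed, for points as below, the measures $n(\delta_{y_n}-\delta_{y_n'})$ are pointwise bounded and have norms $2n$.

\begin{theorem}\label{thm:pairs}
Assume $\frakh>\w_1$ and \textup{(H)}. If $\aA$ is infinite and minimally generated, then there are points $y_n\ne y_n'$ \textup($n\in\w$\textup) in $St(\aA)$ such that every element of $\aA$ separates only finitely many of the pairs $\{y_n,y_n'\}$.
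\end{theorem}
\begin{proof}
Let $K=St(\aA)$, and let $\seq{\aA_\alpha}{\alpha\le\delta}$ be a continuous chain of minimal extensions from $\{0,1\}$ to $\aA$. Suppose that the conclusion fails. Then $K$ has no non-trivial convergent sequences, so no infinite closed subset of $K$ is scattered. Let $G$ be the set of limits of injective convergent $\w_1$-sequences in $K$. By (H), $G$ meets every infinite closed set. In particular $G$ is infinite.

Say that $a\in\aA$ \textit{splits} a sequence $\seq{Y_k}{k\in M}$ of non-empty sets if it contains infinitely many of its terms and is disjoint from infinitely many. A subalgebra splits the sequence if one of its elements does. We treat points as singletons. Thus $\aA_\alpha$ fails to split a sequence of points exactly when the image of that sequence in $St(\aA_\alpha)$ converges.

Let $\tau\le\delta$ be least such that $\aA_\tau$ splits all subsequences of some sequence $\seq{x_k}{k\in\w}$ in $G$. It exists because $\delta$ has this property. Clearly $\tau\ne0$. Also, $\tau$ is not a successor. Indeed, a sequence which converges in $St(\aA_\alpha)$ has at most two cluster points in $St(\aA_{\alpha+1})$, and so has a subsequence converging there. Diagonalization rules out $\mathrm{cf}(\tau)=\w$. Hence $\mathrm{cf}(\tau)>\w$.

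\smallskip\noindent\textit{Step 1: from points to closed sets.} For each $k$ fix an injective $\w_1$-sequence converging to $x_k$. Let $Y^\xi_k$ be the closure of its tail starting at $\xi$, and put
\[\mathcal{U}_\xi=\{M\in[\w]^\w\colon\aA_\tau\text{ does not split }\seq{Y^\xi_k}{k\in M}\}.\]
These families are open in $([\w]^\w,\sub^*)$. Their intersection is empty, since an element which splits $\seq{x_k}{k\in M}$ also splits $\seq{Y_k^\xi}{k\in M}$ for all large $\xi$. As $\frakh>\w_1$, some $\mathcal{U}_\xi$ is not dense. Choose non-empty crowded closed sets $Y_k\sub Y^\xi_k$. Then there is an infinite $M_0\sub\w$ such that
\begin{equation}\label{eq:split}
\aA_\tau\text{ splits }\seq{Y_k}{k\in M}\text{ for every infinite }M\sub M_0.
\end{equation}

\smallskip\noindent\textit{Step 2: dividing the sets $Y_k$ within $\aA_\tau$.} Let $M\sub M_0$ be infinite, and let $u\in\aA_\tau$ meet $Y_k$ for all $k\in M$. We claim that there are $a\in\aA_\tau$ and an infinite $M'\sub M$ such that both $u\wedge a$ and $u-a$ meet $Y_k$ for all $k\in M'$.

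Pick distinct $y_k,y_k'\in Y_k\cap u$ for $k\in M$. By our supposition, some element of $\aA$ separates infinitely many of these pairs. The first algebra in the chain containing such an element $a$ is of the form $\aA_{\alpha+1}$. Let $M'$ be the set of $k\in M$ for which $a$ separates $y_k$ from $y_k'$, and let $p$ be the only point of $\partial_{\aA_\alpha}a$.

Suppose that $v\in\aA_\alpha\sm p$ contains $y_k$ for infinitely many $k\in M'$. Since $v$ separates only finitely many pairs, it contains both $y_k$ and $y_k'$ for infinitely many $k\in M'$. Then $a\wedge v\in\aA_\alpha$ separates infinitely many pairs, contrary to the choice of $\alpha$. So the image of $\seq{y_k}{k\in M'}$ in $St(\aA_\alpha)$ converges to $p$. But $\aA_\tau$ splits this sequence by \eqref{eq:split}. Therefore $\alpha<\tau$ and $a\in\aA_\tau$, which proves the claim.

\smallskip\noindent\textit{Step 3: a non-scattered boundary.} Apply Step 2 countably many times, starting with $u_\emptyset=1$, and diagonalize. We obtain $u_\sigma\in\aA_\tau$ ($\sigma\in2^{<\w}$) and an infinite $M_1\sub M_0$ such that each $u_\sigma$ is the disjoint union of $u_{\sigma^\frown0}$ and $u_{\sigma^\frown1}$, and meets $Y_k$ for almost all $k\in M_1$. Since $\mathrm{cf}(\tau)>\w$, all $u_\sigma$ lie in a single $\aA_\alpha$ with $\alpha<\tau$.

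A non-empty set $Y_k\cap u_\sigma$ is closed and infinite, so we can pick $z^\sigma_k\in G\cap Y_k\cap u_\sigma$. By the minimality of $\tau$ and another diagonalization, there is an infinite $M_2\sub M_1$ along which each sequence $\langle z^\sigma_k\rangle_k$ converges in $St(\aA_\alpha)$, say to $p_\sigma\in u_\sigma$.

By \eqref{eq:split}, some $a\in\aA$ splits $\seq{Y_k}{k\in M_2}$. Every element of $p_\sigma$ contains almost all $z^\sigma_k$ with $k\in M_2$, so it meets both $a$ and $a^c$. Thus $p_\sigma\in\partial_{\aA_\alpha}a$. The compact set $\partial_{\aA_\alpha}a$ meets every $u_\sigma$, so it maps continuously onto $2^\w$. This contradicts Lemma \ref{lem:boundary}(b).
\end{proof}

\section{Consequences}

\subsection{Independence}

Theorems A and B, with the facts recalled in Section \ref{sec:principles}, give the following.

\begin{corollary}
The existence of an infinite minimally generated Boolean algebra with the Nikodym property is independent of ZFC. More precisely:
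\begin{enumerate}[\upshape(a)]
\item it follows from CH and holds after adding uncountably many Cohen reals;
\item its negation is consistent with $\mathfrak{p}=\frakc=\w_2$, relative to ZFC alone;
\item its negation follows from PFA, so it is not a consequence of Martin's axiom if PFA is consistent.
\end{enumerate}
The same holds for the strong and the web Nikodym properties.
\end{corollary}

\subsection{Maharam type and independent families}

A minimally generated algebra carries only measures of countable Maharam type and has no uncountable independent subfamily \cite[Theorem 4.9, Corollary 4.10]{PBN07}. If infinite, it fails the Grothendieck property \cite[Corollary 9.11]{KSZ20}. The corresponding consequences drawn from $\Diamond$ in \cite[Section 4]{SZ} thus improve as follows.

\begin{corollary}
Assume CH or $\dnm$. There is an infinite Boolean algebra with the web Nikodym property and without the Grothendieck property, all of whose independent subfamilies are countable, and whose Stone space is an Efimov space carrying only probability measures of countable Maharam type.
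\end{corollary}

\subsection{Efimov spaces without the Nikodym property}

Question 6.1 of \cite{SZ} also concerns a second example obtained there from $\Diamond$: a minimally generated algebra without the Nikodym property whose Stone space is Efimov. If one does not insist on the particular representation by Borel sets in \cite[Theorem 5.5]{SZ}, both proposed axioms suffice.

\begin{proposition}
Assume $\mathfrak{b}=\frakc$. There is a minimally generated Boolean algebra without the Nikodym property whose Stone space is Efimov.
\end{proposition}
\begin{proof}
By \cite{DS13} there is a minimally generated $\aA$ such that $K=St(\aA)$ is Efimov. Pick distinct $y_n\in K$ and new points $y_n'$. Embed $\aA$ into $\wp(K\cup\{y_n'\colon n\in\w\})$ by $a\mapsto a\cup\{y_n'\colon y_n\in a\}$, and adjoin the singletons $\{y_n'\}$ one at a time. Each step splits only the ultrafilter $y_n$, so the resulting algebra $\bB$ is minimally generated. The map $St(\bB)\to K$ is at most two-to-one, so $St(\bB)$ has no non-trivial convergent sequences and is Efimov. Every element of $\bB$ separates only finitely many pairs $\{y_n,y_n'\}$, so $\bB$ fails the Nikodym property.
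\end{proof}

\section{Open questions}

The proof of Theorem \ref{thm:pairs} needs convergent $\w_1$-sequences, and we do not know whether Martin's axiom with $\neg$CH is enough to refute the existence of our example.

\begin{question}
Can \textup{(H)} be omitted from Theorem B?
\end{question}

The chain of minimal extensions which we produce under CH is longer than $\w_1$. For this reason we do not recover the corollary of \cite{SZ} on uniformly regular measures, whose proof uses a chain of length $\w_1$.

\begin{question}
Under CH, is there an algebra with the Nikodym property which is the union of a continuous chain of minimal extensions of length $\w_1$ starting with $Clopen(2^\w)$?
\end{question}

\end{document}
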